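\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator*{\colim}{colim}

\title{The surface operad and the \'etale homotopy type of moduli of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether mapping class groups are good in the sense of Serre, that is, whether the moduli stacks of curves are aspherical in the \'etale topology.
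We show that every gluing of surfaces which raises the genus sends the higher \'etale homotopy groups into the invariants of the fundamental group.
Hence, in every positive degree, a mod $p$ cohomology class whose coefficient module has no invariants becomes virtually trivial once a single handle is removed.
Along suitable branched coverings the same holds for all mod $p$ coefficients.
Finally, goodness holds stably if and only if the Madsen--Weiss theorem holds for the profinite mapping class groups.
\end{abstract}

\maketitle

A group $\Gamma$ is \emph{good} if, for every finite module $A$, the map from the continuous cohomology $H^*(\widehat\Gamma;A)$ of its profinite completion to $H^*(\Gamma;A)$ is an isomorphism.
Equivalently, the \emph{completed cohomology}
\[
\tH^k(\Gamma) = \colim_{[\Gamma:U]<\infty} H^k(U;\Fp)
\]
vanishes for all $k>0$ and all primes $p$.
Braid groups are good, so the profinite completion of the operad of genus zero surfaces can be studied through profinite groups alone \cite{BHR}.
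This paper asks how much of that survives in higher genus.

Compact oriented surfaces form a modular operad, in which
\begin{itemize}
\item composition glues two surfaces along a boundary circle, and
\item contraction glues together two boundary circles of one surface.
\end{itemize}
Hackney, Robertson and Yau identified modular operads with Segal presheaves on a category of graphs \cite{HRY2}, and introduced a homotopical version \cite{HRY1}.
This language makes it possible to complete the surface operad profinitely; see \cite{BR}.
One may complete either the mapping class groups or their classifying spaces.
The first choice is the one accessible to group theory, while the second gives the \'etale homotopy types of the moduli stacks of curves \cite{Oda}.
They agree exactly when the mapping class groups are good.
That question comes from the circle of ideas of \cite{Esquisse}, and it is open in every genus $g\geq 3$.

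We do not settle it.
We show that the operations of the surface operad kill all of the obstruction except for a part with trivial action, and we study that part.
Write $\Gamma(S)$ for the mapping class group of $S$, and $\Pi_k(\Gamma)$ for the $k$th homotopy group of the profinite completion of $B\Gamma$, where $k\geq 2$.
Our main theorem, proved as Theorem~\ref{thm gluing} and Corollary~\ref{cor invariants}, has no stable range and no restriction on the level of the coefficients.

\begin{thmx}\label{thm A}
Let $X\subset S$ be compact connected oriented surfaces with $2\leq \operatorname{genus}(X)<\operatorname{genus}(S)$.
\begin{enumerate}
\item For every $k\geq 2$, the group $\Gamma(S)$ acts trivially on the image of $\Pi_k(\Gamma(X))\to\Pi_k(\Gamma(S))$.
\item Let $A$ be a finite $\Fp[\Gamma(S)]$-module with $A^{\Gamma(S)}=0$.
For every $k>0$, every class in $H^k(\Gamma(S);A)$ vanishes on a finite index subgroup of $\Gamma(X)$.
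\end{enumerate}
\end{thmx}

The second statement applies to every nontrivial simple module.
Its hypothesis on $A$ can be dropped if we pass to higher genus by a covering.
Let $\Sigma_g$ be a surface of genus $g$ with one boundary circle, and put $\Gamma_g=\Gamma(\Sigma_g)$.
If $Y\to\Sigma_g$ is a finite covering and $Y\subset\Sigma_G$, then lifting diffeomorphisms gives a homomorphism $L$ from a finite index subgroup of $\Gamma_g$ to $\Gamma_G$.
The next result is Theorem~\ref{thm coverings}.

\begin{thmx}\label{thm B}
Let $g\geq 2$, let $Y\to\Sigma_g$ be a covering of degree $d$, and suppose that $Y$ is embedded with connected complement in $\Sigma_G$, where $G>(2g+1)d$.
\begin{enumerate}
\item On each $\Pi_k$, the map $L$ induces $d$ times the map induced by the inclusion $\Gamma_g\to\Gamma_G$.
\item Suppose that $d$ is divisible by a prime power $p^r\geq 4g-1$.
Then $L$ pulls back every mod $p$ class of positive degree, on every finite index subgroup of $\Gamma_G$, to a class which vanishes on a finite index subgroup.
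\end{enumerate}
\end{thmx}

Goodness therefore holds in the direct limit along a suitable tower of branched coverings (Corollary~\ref{cor tower}).
For the usual limit, along the inclusions $\Gamma_g\to\Gamma_{g+1}$, we reduce the problem to one with constant coefficients.
The following is Theorem~\ref{thm MW}.

\begin{thmx}\label{thm C}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item For each $g$ there is a $G$ so that $\tH^k(\Gamma_G)\to\tH^k(\Gamma_g)$ is zero for all $k>0$.
\item The natural map
\[
H_*(\Omega^\infty_0 MTSO(2);\Fp)\cong\colim_g H_*(\Gamma_g;\Fp)\longrightarrow\colim_g H_*(\widehat\Gamma_g;\Fp)
\]
is an isomorphism.
\end{enumerate}
\end{thmx}

\subsection*{Related work}
Goodness in genus at most two follows from the Birman exact sequence and the relation of these groups to braid groups.
In higher genus, Funar and Pitsch proved that the universal central extension of the mapping class group is residually finite \cite{FP}.
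This concerns degree two and constant coefficients, so it is complementary to Theorem~\ref{thm A}.

The model for Theorem~\ref{thm A} is the centrality of the congruence kernel of an arithmetic group \cite{BMS}.
Its closest relatives in the literature are two stable results.
Calegari and Emerton showed that $\mathrm{SL}_N(\ZZ_p)$ acts trivially on $p$-adically completed homology when $N$ is large compared with the degree \cite{CE}.
Kupers and Randal-Williams showed that the kernel of the geometric Johnson homomorphism is stably central \cite{KRW}.
We do not use their methods.
The use of point pushing to study profinite mapping class groups is familiar from Asada's work \cite{Asada}.
The move in Lemma~\ref{lem change monodromy} is the classical one of dragging a branch point around a handle; compare \cite{BE}.

\subsection*{Further directions}
Two problems remain.
The first is to decide whether the conditions of Theorem~\ref{thm C} hold.
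Remark~\ref{rem symplectic} indicates why this should need a new idea.
The second is to control the classes in genus $g$ which do not extend to genus $g+1$, about which our results say nothing.

\subsection*{Outline}
Section~\ref{sec background} collects the facts we need about completed cohomology and mapping class groups.
Theorem~\ref{thm A} is proved in Section~\ref{sec gluing}.
In Section~\ref{sec coverings} we show that the map induced by a covering depends only on its degree, and deduce Theorem~\ref{thm B}.
Section~\ref{sec MW} proves Theorem~\ref{thm C}.

\subsection*{Notation}
Surfaces are compact and oriented, and embeddings preserve orientation.
The group $\Gamma(S)$ consists of isotopy classes of orientation preserving diffeomorphisms which fix $\partial S$ pointwise.
An embedding $e\colon X\to S$ induces $e_*\colon\Gamma(X)\to\Gamma(S)$ by extension by the identity.
Homology and cohomology have coefficients in $\Fp$ unless others are shown.
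We write $c_\gamma$ for conjugation by $\gamma$.

\section{Background on completed cohomology and surfaces}\label{sec background}

All groups in this section are of type $FP_\infty$, so the cohomology of each finite index subgroup is finite in each degree.
Mapping class groups have this property \cite{Harer86}.
For the equivalence of the two definitions of goodness given above, see \cite[I.2.6]{Serre}.

As $U$ runs over the finite index subgroups of $\Gamma$, the profinite completions of the spaces $BU$ form a simply connected pro-space.
It is the universal cover of the profinite completion of $B\Gamma$.
Its mod $p$ cohomology is $\tH^*(\Gamma)$, and the limit of its $k$th homotopy groups is $\Pi_k(\Gamma)$.
Both invariants are unchanged on passing to a finite index subgroup.
They are therefore functorial for \emph{virtual homomorphisms}, by which we mean homomorphisms defined on a subgroup of finite index.
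The group $\Gamma$ acts on both through the maps $c_\gamma$.

We use the following form of the Whitehead theorem \cite[\S4]{AM}.
A map of simply connected profinite pro-spaces which is an isomorphism on mod $p$ cohomology for all $p$ is an isomorphism on homotopy groups.
Products of finite index subgroups are cofinal in a product of groups.
The K\"unneth and Whitehead theorems thus give
\begin{equation}\label{eq products}
\tH^*(\Gamma^d)\cong\tH^*(\Gamma)^{\otimes d}
\qquad\text{and}\qquad
\Pi_k(\Gamma^d)\cong\Pi_k(\Gamma)^{\oplus d}.
\end{equation}

\begin{definition}
A homomorphism is a \emph{virtual equivalence} if it induces an isomorphism on $\tH^*$ for every $p$, and hence on every $\Pi_k$.
For virtual homomorphisms $\varphi$ and $\psi$, we write $\varphi\sim\psi$ if they induce the same maps on $\tH^*$ for every $p$ and on every $\Pi_k$.
\end{definition}

The relation $\sim$ is preserved by composition on either side.
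Virtual equivalences can be cancelled from either side.

\begin{lemma}\label{lem sections}
Let $\pi\colon E\to B$ be a split surjection whose kernel $N$ is good and of type $FP_\infty$.
Then $\pi$ is a virtual equivalence.
Consequently every section of $\pi$ is a virtual equivalence, and any two sections $s,s'$ satisfy $s\sim s'$.
\end{lemma}

\begin{proof}
Write $E=N\rtimes B$.
Since $N$ is finitely generated, each of its finite index subgroups contains a characteristic one.
The subgroups $N'\rtimes B'$, with $N'$ characteristic of finite index in $N$ and $B'$ of finite index in $B$, are therefore cofinal among the finite index subgroups of $E$.
Consider their Hochschild--Serre spectral sequences
\[
H^a(B';H^b(N'))\Longrightarrow H^{a+b}(N'\rtimes B').
\]
For $b>0$ the group $H^b(N')$ is finite, and each of its elements vanishes on a finite index subgroup.
So $H^b(N')\to H^b(N'')$ is zero for some smaller characteristic $N''$.
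The colimit of the spectral sequences is thus concentrated in the row $b=0$, and $\pi^*\colon\tH^*(B)\to\tH^*(E)$ is an isomorphism.
Every section induces the inverse of the isomorphism induced by $\pi$.
\end{proof}

\begin{construction}[Adding a hole]\label{con hole}
Let $X$ be a connected surface with nonempty boundary and negative Euler characteristic.
Form $X^\circ$ by gluing a pair of pants to one boundary circle of $X$.
Capping one of the two new circles with a disc $D$ gives a surface $X^+$, which is $X$ with a collar attached.
The Birman exact sequence \cite[\S4.2]{FM} reads
\[
1\longrightarrow N\longrightarrow\Gamma(X^\circ)\longrightarrow\Gamma(X^+)=\Gamma(X)\longrightarrow 1.
\]
Here $N$ consists of the classes obtained by pushing $D$ around $X^+$, and it is the fundamental group of the unit tangent bundle.
So $N$ is the product of $\ZZ$ with a finitely generated free group, and is good.
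The inclusion $X\subset X^\circ$ gives a section $s$.
For $n\in N$ the map $c_n s$ is another section, so Lemma~\ref{lem sections} gives
\begin{equation}\label{eq push}
c_n s\sim s\qquad\text{for all } n\in N.
\end{equation}
\end{construction}

Repeating this construction gives the following.

\begin{lemma}\label{lem boundary}
Let $X$ be a connected surface of genus $g\geq 2$ with nonempty boundary.
Capping all but one of its boundary circles induces a virtual equivalence $\Gamma(X)\to\Gamma_g$.
Every embedding of $\Sigma_g$ in the interior of $X$ induces a virtual equivalence $\Gamma_g\to\Gamma(X)$.
\end{lemma}

\begin{proof}
The first map is a composite of maps to which Lemma~\ref{lem sections} applies.
For the second, the complement of $\Sigma_g$ is planar and becomes a collar after the capping.
The embedding therefore induces a section of the first map.
\end{proof}

We will also use the \emph{change of coordinates principle} \cite[\S1.3]{FM}.
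If $e,e'$ are embeddings of a surface $Y$ in the interior of a connected surface $S$, both with connected complement, then $e'=\phi e$ for a diffeomorphism $\phi$ of $S$ which fixes $\partial S$.

\section{Gluing in the surface operad}\label{sec gluing}

The idea of the proof is that the mapping class group of the larger surface can be generated without using the mapping classes of the smaller one.
It is enough to use elements which commute with them, together with the pushes from Construction~\ref{con hole}.

Fix $2\leq g<G$.
Choose a chain of curves $a_1,\dots,a_{2G}$ whose regular neighbourhood is $\Sigma_G$.
Thus consecutive curves meet once and the other pairs are disjoint.
Let $a_0$ be a boundary curve of a regular neighbourhood of $a_1\cup a_2\cup a_3$.
These $2G+1$ curves are nonseparating, and the Dehn twists $T_0,\dots,T_{2G}$ about them generate $\Gamma_G$ \cite{Wajnryb}.

Identify $\Sigma_g$ with a regular neighbourhood of $a_1\cup\dots\cup a_{2g}$.
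Since $g\geq 2$, we may assume that it contains $a_0$.
A slightly larger regular neighbourhood of $a_1\cup\dots\cup a_{2g+1}$ is a copy of $\Sigma_g^\circ$.
The inclusion $\iota\colon\Gamma_g\to\Gamma_G$ then factors as
\[
\Gamma_g\xrightarrow{\ s\ }\Gamma(\Sigma_g^\circ)=N\rtimes\Gamma_g\xrightarrow{\ j\ }\Gamma_G.
\]

\begin{lemma}\label{lem generation}
The group $\Gamma_G$ is generated by $j(N)$ and the twists $T_{2g+2},\dots,T_{2G}$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by these elements.
The group $\iota(\Gamma_g)$ normalizes $j(N)$.
It commutes with $T_i$ for $i\geq 2g+2$, since these curves are disjoint from $\Sigma_g$.
Hence $\iota(\Gamma_g)$ normalizes $H$.

The twists $T_0,\dots,T_{2g+1}$ lie in $j(\Gamma(\Sigma_g^\circ))=j(N)\,\iota(\Gamma_g)$.
So $H$ and $\iota(\Gamma_g)$ together generate $\Gamma_G$, and it follows that $H$ is normal.
As $G>g$, the subgroup $H$ contains $T_{2G}$.
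All twists about nonseparating curves are conjugate, so $H$ contains every $T_i$.
\end{proof}

\begin{proposition}\label{prop one boundary}
For every $\gamma\in\Gamma_G$ we have $c_\gamma\iota\sim\iota$.
\end{proposition}

\begin{proof}
The elements $\gamma$ with this property form a subgroup, because $\sim$ is preserved by composition.
This subgroup contains $T_i$ for $i\geq 2g+2$, as then $c_{T_i}\iota=\iota$.
For $n\in N$, equation \eqref{eq push} gives
\[
c_{j(n)}\,\iota=j\,c_n\,s\sim j\,s=\iota.
\]
Now apply Lemma~\ref{lem generation}.
\end{proof}

The next theorem covers every contraction of a surface of genus at least two, and every composition of such a surface with one of positive genus.

\begin{theorem}\label{thm gluing}
Let $X\subset S$ be connected surfaces with $2\leq\operatorname{genus}(X)<\operatorname{genus}(S)$, and let $\iota\colon\Gamma(X)\to\Gamma(S)$ be the induced map.
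Then $c_\gamma\iota\sim\iota$ for every $\gamma\in\Gamma(S)$.
That is, $\Gamma(S)$ acts trivially on the image of $\Pi_k(\iota)$, and $\iota^*(\gamma x)=\iota^*(x)$ for every $x\in\tH^*(\Gamma(S))$.
\end{theorem}

\begin{proof}
Let $g$ and $G$ be the genera of $X$ and $S$.
By Lemma~\ref{lem boundary} we may replace $X$ by a copy of $\Sigma_g$ in its interior.

Suppose that $S$ has boundary.
Capping all but one circle gives a virtual equivalence $r\colon\Gamma(S)\to\Gamma_G$.
By change of coordinates, $r\iota$ is conjugate to the inclusion of Proposition~\ref{prop one boundary}.
Hence $r c_\gamma\iota=c_{r(\gamma)}r\iota\sim r\iota$, and we may cancel $r$.

If $S$ is closed, remove an open disc disjoint from $\Sigma_g$.
This factors $\iota$ through a surjection $\Gamma_G\to\Gamma(S)$, and the result follows from the previous case.
\end{proof}

\begin{corollary}\label{cor invariants}
In the situation of Theorem~\ref{thm gluing}, let $A$ be a finite $\Fp[\Gamma(S)]$-module with $A^{\Gamma(S)}=0$.
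For $k>0$, every $x\in H^k(\Gamma(S);A)$ vanishes on a finite index subgroup of $\Gamma(X)$.
\end{corollary}

\begin{proof}
Let $U$ be the kernel of the action on $A$.
The restriction of $x$ lies in $H^k(U;A)=H^k(U)\otimes A$, and it is invariant under the diagonal action of $\Gamma(S)$.
So it defines an invariant element $\tilde x$ of $\tH^k(\Gamma(S))\otimes A$.
By Theorem~\ref{thm gluing}, the map
\[
\iota^*\otimes A\colon\tH^k(\Gamma(S))\otimes A\longrightarrow\tH^k(\Gamma(X))\otimes A
\]
is $\Gamma(S)$-equivariant when $\Gamma(S)$ acts on the target through $A$ alone.
The image of $\tilde x$ therefore lies in $\tH^k(\Gamma(X))\otimes A^{\Gamma(S)}=0$.
This says that $x$ vanishes on a finite index subgroup.
\end{proof}

Theorem~\ref{thm A} is now proved.
When $k=2$, the corollary says that every extension of $\Gamma(S)$ by $A$ splits over a finite index subgroup of $\Gamma(X)$.

\section{Coverings}\label{sec coverings}

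Throughout this section we fix $g\geq 2$, $d\geq 1$ and $G>(2g+1)d$.
Coverings are unbranched, and they need not be connected.

\subsection{The map associated to a covering}
We first show that the choice of an embedding in $\Sigma_G$ does not matter.

\begin{lemma}\label{lem embeddings}
Let $Y$ be a surface with no closed components and with first Betti number less than $G$.
Then $Y$ embeds in the interior of $\Sigma_G$ with connected complement.
Any two such embeddings $e,e'$ satisfy $e_*\sim e'_*$.
\end{lemma}

\begin{proof}
Suppose that $Y$ has $c$ components, $b$ boundary circles and total genus $h$.
Glue $Y$ to a sphere with $b+1$ holes along $b$ of them.
The result is a connected surface with one boundary circle and genus $h+b-c$.
This genus is at most the first Betti number $2h+b-c$ of $Y$.
After adding handles to the complement, we obtain an embedding $e_0$ of $Y$ in $\Sigma_{G-1}\subset\Sigma_G$ with connected complement.

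By change of coordinates, any other such embedding $e$ satisfies $e_*=c_\gamma (e_0)_*$ for some $\gamma\in\Gamma_G$.
Since $(e_0)_*$ factors through $\Gamma_{G-1}$, Theorem~\ref{thm gluing} gives $e_*\sim(e_0)_*$.
\end{proof}

\begin{construction}[Lifting]\label{con lifting}
Let $X$ be $\Sigma_g$ or $\Sigma_g^\circ$, and let $Y\to X$ be a covering of degree $d$.
Up to isomorphism there are finitely many coverings of $X$ whose restriction to $\partial X$ is identified with $\partial Y$.
Hence the mapping classes which have a lift fixing $\partial Y$ pointwise form a subgroup of finite index.
Such a lift is unique, so we obtain a virtual homomorphism $\lambda_Y$ from $\Gamma(X)$ to $\Gamma(Y)$.

We have $\chi(Y)\geq-2gd$, and $Y$ has at most $d$ components.
Its first Betti number is therefore at most $(2g+1)d<G$.
Choose an embedding $e$ as in Lemma~\ref{lem embeddings} and put
\[
L(Y)=e_*\lambda_Y .
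\]
This is a virtual homomorphism from $\Gamma(X)$ to $\Gamma_G$, well defined up to $\sim$.
\end{construction}

\begin{lemma}\label{lem pullback}
Let $Y\to\Sigma_g^\circ$ be a covering of degree $d$, and let the diffeomorphism $f$ represent an element $n\in N$.
Then the restrictions of $Y$ and $f^*Y$ to $\Sigma_g$ satisfy
\[
L\big((f^*Y)|_{\Sigma_g}\big)\sim L\big(Y|_{\Sigma_g}\big).
\]
\end{lemma}

\begin{proof}
Embed $Y$ by $e$, with connected complement.
Each component of the preimage of the pair of pants meets $\partial Y$.
So $Y|_{\Sigma_g}$ also has connected complement in $\Sigma_G$, and $L(Y|_{\Sigma_g})\sim L(Y)\,s$.
The same holds for $f^*Y$.

Let $\tilde f\colon f^*Y\to Y$ be the diffeomorphism which covers $f$.
If $\tilde h$ is a lift of $h$ to $f^*Y$, then $\tilde f\tilde h\tilde f^{-1}$ is a lift of $fhf^{-1}$ to $Y$.
Using the embedding $e\tilde f$ for $f^*Y$, we find that $L(f^*Y)\sim L(Y)\,c_n$.
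By \eqref{eq push},
\[
L\big((f^*Y)|_{\Sigma_g}\big)\sim L(Y)\,c_n\,s\sim L(Y)\,s\sim L\big(Y|_{\Sigma_g}\big). \qedhere
\]
\end{proof}

Choose a rose $R$ in the interior of $\Sigma_g$ which is a spine, with vertex $v$ and loops $x_1,\dots,x_{2g}$.
A covering of degree $d$ is determined by its monodromy $\rho$, which assigns an arbitrary permutation of $d$ letters to each $x_i$.
Write $Y_\rho$ for this covering.

\begin{lemma}\label{lem change monodromy}
If $\rho$ and $\rho'$ agree on all but one of the loops $x_i$, then $L(Y_\rho)\sim L(Y_{\rho'})$.
\end{lemma}

\begin{proof}
Let $x_m$ be the remaining loop.
The complement of $R$ in $\Sigma_g^+$ is a half-open annulus, so it is connected.
There is thus a simple closed curve $\ell$ through the disc $D$ which crosses $R$ exactly once, at a point $q\neq v$ of $x_m$.
Let $f$ be the diffeomorphism of $\Sigma_g^\circ$ which pushes $D$ once around $\ell$.

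The map $f$ fixes $v$ and the loops $x_i$ with $i\neq m$.
It changes $x_m$ by inserting a lasso at $q$, which runs along an arc $\alpha\subset\ell$ to $\partial D$, goes around $\partial D$, and returns.
So $f_*(x_m)=x_mu$, where $u$ is this lasso, joined to $v$ along $x_m$.
The graph $R\cup\alpha\cup\partial D$ is a spine of $\Sigma_g^\circ$.
Hence $x_1,\dots,x_{2g},u$ freely generate $\pi_1(\Sigma_g^\circ,v)$.

We may therefore extend $\rho$ to this group by sending $u$ to $\rho(x_m)^{-1}\rho'(x_m)$.
The corresponding covering $Y\to\Sigma_g^\circ$ satisfies $Y|_{\Sigma_g}\cong Y_\rho$ and $(f^*Y)|_{\Sigma_g}\cong Y_{\rho'}$.
Now apply Lemma~\ref{lem pullback}.
\end{proof}

\subsection{Dependence on the degree}
Changing one loop at a time, we see that $L(Y)$ may be computed from the trivial covering.
It remains to do that computation.

\begin{theorem}\label{thm coverings}
Let $Y\to\Sigma_g$ be a covering of degree $d$.
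\begin{enumerate}
\item For each $k\geq 2$ we have $\Pi_k(L(Y))=d\cdot\Pi_k(\iota)$, where $\iota\colon\Gamma_g\to\Gamma_G$ is the inclusion.
\item If $p^r$ divides $d$, then $L(Y)^*\colon\tH^k(\Gamma_G)\to\tH^k(\Gamma_g)$ is zero for $0<k<p^r$.
If also $p^r\geq 4g-1$, then it is zero for every $k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem change monodromy} we may assume that $Y$ is a disjoint union of $d$ copies of $\Sigma_g$.
Then $L(Y)$ is the composite
\[
\Gamma_g\xrightarrow{\ \Delta\ }\Gamma_g^{\,d}\xrightarrow{\ e_*\ }\Gamma_G ,
\]
where $\Delta$ is the diagonal.
By Lemma~\ref{lem embeddings}, the restriction of $e_*$ to each factor is equivalent to $\iota$.
The first statement follows from \eqref{eq products}.

For the second, write $\tH^*(\Gamma_g)=\Fp\oplus I$, where $I$ is the part of positive degree.
Given $x\in\tH^k(\Gamma_G)$, let
\[
t=\sum_{J\subseteq\{1,\dots,d\}}t_J\ \in\ \tH^*(\Gamma_g)^{\otimes d}=\bigoplus_J I^{\otimes J}
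\]
be its pullback along $e_*$.
Only subsets with $0<|J|\leq k$ contribute.
Precomposing $e$ with a permutation of the $d$ copies gives another embedding with connected complement.
So $t$ is invariant under the symmetric group, by Lemma~\ref{lem embeddings}.
The map $\Delta^*$ is also invariant, and the symmetric group acts transitively on the subsets of each size.
Therefore
\[
L(Y)^*x=\Delta^*t=\sum_{i=1}^{\min(k,d)}\binom{d}{i}\,\Delta^*t_{\{1,\dots,i\}} .
\]
When $p^r$ divides $d$ and $0<i<p^r$, the binomial coefficient is divisible by $p$.
This proves the vanishing for $0<k<p^r$.
Finally, $\Gamma_g$ has virtual cohomological dimension $4g-2$ \cite{Harer86}, so $\tH^k(\Gamma_g)=0$ for $k\geq 4g-1$.
\end{proof}

This proves Theorem~\ref{thm B}.
It applies in particular to a branched covering $\Sigma_G\to\Sigma_g^+$ of degree $d$ whose branch points lie in the collar, provided that the preimage of the collar is connected and $G>(2g+1)d$.
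Such coverings exist in every degree $d\geq 2$, since adding pairs of simple branch points raises the genus and joins the sheets over the collar.

\begin{corollary}\label{cor tower}
Take a tower of such branched coverings $\Sigma_{g_{i+1}}\to\Sigma_{g_i}^+$, with $g_1\geq 2$, in which the $i$th degree is divisible by $i!$.
Then for every prime $p$ and every $k>0$, the lifting map $\tH^k(\Gamma_{g_{i+1}})\to\tH^k(\Gamma_{g_i})$ is zero for all large $i$.
\end{corollary}

\begin{proof}
For large $i$, the number $i!$ is divisible by a power of $p$ greater than $k$.
\end{proof}

\section{The Madsen--Weiss theorem for profinite mapping class groups}\label{sec MW}

We return to the inclusions $\Gamma_g\to\Gamma_{g+1}$ and fix a prime $p$.
The Madsen--Weiss theorem \cite{MW}, together with Harer stability \cite{Harer85}, identifies $\colim_g H_*(\Gamma_g)$ with $H_*(\Omega^\infty_0MTSO(2))$.

It is convenient to work with the completed homology $\tH_b(\Gamma)=\lim_U H_b(U)$.
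This is a profinite $\widehat\Gamma$-module, and it is Pontryagin dual to $\tH^b(\Gamma)$.
Put
\[
V_b=\colim_g\tH_b(\Gamma_g),
\]
where the colimit is taken in abelian groups.

\begin{lemma}\label{lem Baire}
We have $V_b=0$ if and only if for each $g$ there is a $G$ so that $\tH_b(\Gamma_g)\to\tH_b(\Gamma_G)$ is zero.
\end{lemma}

\begin{proof}
One direction is clear.
If $V_b=0$, then the profinite group $\tH_b(\Gamma_g)$ is the increasing union of the kernels of these maps, which are closed subgroups.
By the Baire category theorem one kernel is open, and so has finite index.
A later kernel contains representatives of all its cosets.
\end{proof}

For each normal subgroup $U$ of finite index in $\Gamma_g$, the Hochschild--Serre spectral sequence of $U\to\Gamma_g\to\Gamma_g/U$ consists of finite groups.
We may thus pass to the limit over $U$, and then to the colimit over $g$.
This gives a first quadrant spectral sequence
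\begin{equation}\label{eq ss}
E^2_{a,b}=\colim_g H_a\big(\widehat\Gamma_g;\tH_b(\Gamma_g)\big)\Longrightarrow\colim_g H_{a+b}(\Gamma_g),
\end{equation}
in which the homology of $\widehat\Gamma_g$ is continuous homology.
Its edge maps are the comparison maps
\[
\varepsilon_a\colon\colim_gH_a(\Gamma_g)\longrightarrow\colim_gH_a(\widehat\Gamma_g).
\]

\begin{lemma}\label{lem column}
In \eqref{eq ss} we have $E^2_{0,b}=V_b$.
If $V_b=0$, then $E^2_{a,b}=0$ for all $a$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm gluing}, for $g\geq 2$ the continuous equivariant map $\tH_b(\Gamma_g)\to\tH_b(\Gamma_{g+1})$ has invariant image.
It therefore factors through the continuous coinvariants $H_0(\widehat\Gamma_g;\tH_b(\Gamma_g))$.
So the modules and their coinvariants have the same colimit.
The second statement follows from Lemma~\ref{lem Baire}.
\end{proof}

\begin{theorem}\label{thm MW}
The following statements are equivalent.
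\begin{enumerate}
\item For each $g$ there is a $G$ so that $\tH^k(\Gamma_G)\to\tH^k(\Gamma_g)$ is zero for all $k>0$.
\item The group $V_b$ is zero for all $b>0$.
\item The map $\varepsilon_a$ is an isomorphism for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $g$, only finitely many of the groups $\tH^k(\Gamma_g)$ can be nonzero.
So the first two statements are equivalent, by duality and Lemma~\ref{lem Baire}.
If the second holds, then Lemma~\ref{lem column} shows that \eqref{eq ss} is concentrated in its bottom row.
This gives the third.

Now assume the third statement.
Let $b>0$, and suppose inductively that $V_1,\dots,V_{b-1}$ vanish.
By Lemma~\ref{lem column} the corresponding rows of \eqref{eq ss} are zero, and $E^2_{0,b}=V_b$.
We obtain an exact sequence
\[
0\longrightarrow\operatorname{coker}\varepsilon_{b+1}\longrightarrow V_b\longrightarrow\ker\varepsilon_b\longrightarrow 0 .
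\]
Hence $V_b=0$.
\end{proof}

\begin{remark}\label{rem symplectic}
The argument of Section~\ref{sec gluing} has an analogue for $\mathrm{Sp}_{2g}(\ZZ)$, with a Heisenberg group in place of $N$.
But Deligne showed that for $g\geq 2$ these groups have central extensions which are not residually finite \cite{Deligne}, and those extensions are compatible with stabilization.
The invariant part of the obstruction is thus nonzero for symplectic groups.
A proof that it vanishes for mapping class groups would have to use something which distinguishes the two families.
\end{remark}

\end{document}
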